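\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\tc}{\mathbf{TC}}
\newcommand{\proofend}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Motion Planning in Projective Spaces:\\
A Short Proof of the Farber--Tabachnikov--Yuzvinsky Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Suppose that a line through the origin of $\R^{n+1}$ has to be turned from
one given position to another. How many rules, each continuous in the two
positions, does it take to prescribe such a motion in all cases? This number
is the topological complexity $\tc(\RP^n)$.

M.~Farber, S.~Tabachnikov and S.~Yuzvinsky \cite{FTY} proved that it is the
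least $k$ for which there is a nonsingular map
$\R^{n+1}\times\R^{n+1}\to\R^k$. They concluded that for $n\ne1,3,7$ it
exceeds the immersion dimension of $\RP^n$ by one. This note gives a simpler
proof of their theorem.

In \cite{FTY} the lower bound for $\tc(\RP^n)$ passes through the genus of a
covering, Schwarz's theorem on fiberwise joins, and sections of vector
bundles. The upper bound is constructed for $k>n+1$. In the remaining case
$k=n+1$, Whitehead products and Adams' Hopf invariant one theorem show that
$n=1,3$ or $7$. These three spaces are then treated separately, using complex
numbers, quaternions, Cayley numbers and the Lusternik--Schnirelmann category.
The same division into cases appears in \cite[\S2]{FGLO}, and the general
position method of \cite[\S3]{GGTX} also needs $k>n+1$ when applied to
$\RP^n$.

We shall see that the description of $\tc(\RP^n)$ by nonsingular maps needs
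none of these tools, and that no value of $n$ has to be singled out. A motion
planner gives a nonsingular map by attaching signs to a partition of unity.
A nonsingular map which is constant on the diagonal of $S^n\times S^n$ gives a
motion planner whose paths are all straight segments. The link between the two
is Lemma~\ref{key}: constancy on the diagonal can always be arranged. For
$k=n+1$ one {\it substitutes the map into itself}, so that the two
contributions to its degree on the diagonal cancel. There is thus no need to
know for which $n$ this case occurs.

For the statement about immersions we quote the same two classical theorems as
\cite{FTY} does, those of Adams \cite{A} and of Adem, Gitler and James
\cite{AGJ}. We do not reprove or simplify them. They do not concern motion
planning, and they enter only in the last paragraph of \S\ref{main}.

Several ingredients are borrowed. Lifting paths to the sphere, using
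coordinates to define the domains of the rules, and making the map constant on
the diagonal when $k>n+1$ are ideas of \cite{FTY}; see \cite{G} for a
symmetric version of the last one. Partitions of unity underlie the theory of
Schwarz \cite{S}. The segment formula is used away from the diagonal by
Gonz\'alez and Landweber \cite{GL}. Proposition~\ref{imm} is an explicit form
of the well-known easy half of \cite{AGJ}. The step which we have not found in
the literature is the use of the substitution (\ref{subst}).

\section{The motion planning problem}

In this section we fix the notation and list the textbook facts to be used.

The {\it topological complexity} $\tc(X)$, introduced in \cite{F}, is the
least number of open sets $U_1,\dots,U_k$ covering $X\times X$ and carrying
{\it local rules}. A local rule on $U_i$ assigns to each $(A,B)\in U_i$ a path
$s_i(A,B):[0,1]\to X$ from $A$ to $B$, with $s_i(A,B)(t)$ continuous in
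$(A,B,t)$. As in \cite{FTY}, a point has $\tc=1$.

All maps are continuous. We assume $n\ge1$, since for $n=0$ all the numbers in
Theorem~\ref{thm} equal $1$. The line spanned by a vector $u\ne0$ is denoted
by $[u]$, and
$$p:S^n\times S^n\to\RP^n\times\RP^n,\qquad p(u,v)=([u],[v]),$$
is the four-fold covering. We write $e_1=(1,0,\dots,0)\in\R^k$.

Besides the homotopy lifting property of fiber bundles, we need two facts
about maps into spheres.
\begin{itemize}
\item[(B)] If a map $S^n\to S^m$ is odd, then $m\ge n$; if moreover $m=n$, its
degree is odd (Borsuk, see \cite[\S2.B]{H}).
\item[(H)] Let $M$ be a closed connected smooth $n$-manifold. If $m>n$, every
map $M\to S^m$ is null-homotopic. If $M$ is oriented, so is every map
$M\to S^n$ of degree zero (Hopf, see \cite[\S7]{M}).
\end{itemize}

\section{Nonsingular maps and the diagonal}

In this section we show that a nonsingular map can be made constant on the
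diagonal without enlarging its target.

\begin{definition}
A map $F:\R^{n+1}\times\R^{n+1}\to\R^k$ is {\rm nonsingular} if
$F(\lambda u,\mu v)=\lambda\mu F(u,v)$ for all $u,v$ and all real
$\lambda,\mu$, and $F(u,v)\ne0$ whenever $u\neq 0$ and $v\ne0$.
A map $f:S^n\times S^n\to S^{k-1}$ is {\rm biskew} if
$$f(-u,v)=-f(u,v)=f(u,-v).$$
A biskew map is {\rm normalized} if $f(u,u)=e_1$ for all $u\in S^n$.
\end{definition}

For given $n$ and $k$, nonsingular maps exist exactly when biskew maps do.
Given $F$, restrict $F/|F|$ to $S^n\times S^n$. Given $f$, put
$F(\lambda u,\mu v)=\lambda\mu f(u,v)$ for $u,v\in S^n$ and
$\lambda,\mu\ge0$.

\begin{lemma}\label{key}
If there is a biskew map $f:S^n\times S^n\to S^{k-1}$, then there is a
normalized one.
\end{lemma}

\noindent{\bf Proof.}
Since $f(-u,-u)=f(u,u)$, we have a map
$$\delta_f:\RP^n\to S^{k-1},\qquad \delta_f([u])=f(u,u).$$
By (B), $k-1\ge n\geq 1$. Suppose that $\delta_f$ is null-homotopic. Then it
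lifts through the bundle ${\rm SO}(k)\to S^{k-1}$, so there is a map
$R:\RP^n\to{\rm SO}(k)$ with $R([u])e_1=f(u,u)$. The map
$R([u])^{-1}f(u,v)$ is biskew and normalized. By (H), this proves the lemma
for $k-1>n$.

Let $k-1=n$. It is enough to find a biskew map $g:S^n\times S^n\to S^n$ with
$\delta_g$ null-homotopic. Fix $e\in S^n$ and put
$$a=\deg f(\,\cdot\,,e),\qquad b=\deg f(e,\,\cdot\,).$$
Both numbers are odd by (B). Moving $e$ to $-e$ deforms $f(e,\cdot)$ into its
negative, so $b=(-1)^{n+1}b$. Hence $n$ is odd and $\RP^n$ is orientable.
Choose $\sigma\in{\rm O}(n+1)$ with $\det\sigma=-1$ and set
\begin{equation}\label{subst}
g(u,v)=f\bigl(f(e,u),\,f(\sigma v,e)\bigr).
\end{equation}
The two inner maps are odd, so $g$ is biskew. Their degrees are $b$ and $-a$,
while $f$ acts on $H_n(S^n\times S^n)=\Z\oplus\Z$ by $(x,y)\mapsto ax+by$.
Therefore $u\mapsto g(u,u)$ has degree $ab-ba=0$. This degree is twice that of
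$\delta_g$, so $\delta_g$ is null-homotopic by (H).
\proofend

\begin{remark}{\rm
Let $f$ be the multiplication of unit complex numbers, quaternions or Cayley
numbers, let $e=1$, and let $\sigma$ be conjugation. Then (\ref{subst}) gives
$u\bar v$, the map used in \cite{FTY} for $n=1,3,7$. In these examples
$u\mapsto f(u,u)$ has degree $2$, so $f$ cannot be normalized by a
deformation.}
\end{remark}

\section{The main theorem}\label{main}

\begin{theorem}[Farber, Tabachnikov, Yuzvinsky]\label{thm}
{\rm (a)} For every $n$, the least $k$ for which there is a nonsingular map
$\R^{n+1}\times\R^{n+1}\to\R^k$ equals $\tc(\RP^n)$.

{\rm (b)} For $n\ne1,3,7$, the least $k$ for which $\RP^n$ immerses in
$\R^{k-1}$ also equals $\tc(\RP^n)$.
\end{theorem}

The proof uses three explicit constructions, which are carried out in the next
section.

\begin{prop}\label{lower}
If $k=\tc(\RP^n)$, then there is a biskew map $S^n\times S^n\to S^{k-1}$.
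\end{prop}

\begin{prop}\label{upper}
If there is a normalized biskew map $S^n\times S^n\to S^{k-1}$, then
$\tc(\RP^n)\le k$.
\end{prop}

\begin{prop}\label{imm}
If $\RP^n$ immerses in $\R^{k-1}$, then there is a normalized biskew map
$S^n\times S^n\to S^{k-1}$.
\end{prop}

\noindent{\bf Proof of Theorem \ref{thm}(a).}
Proposition~\ref{lower} provides a nonsingular map into $\R^k$ for
$k=\tc(\RP^n)$. By Lemma~\ref{key} and Proposition~\ref{upper}, there is none
for a smaller $k$.
\proofend

Here are the two classical results needed for part (b).

\begin{theorem}[Adams]\label{adams}
If a map $S^n\times S^n\to S^n$ has odd degree on each factor, then $n=1,3$
or $7$.
\end{theorem}

This is a form of the Hopf invariant one theorem. If the two degrees are $a$
and $b$, the Hopf construction gives a map $S^{2n+1}\to S^{n+1}$ with Hopf
invariant $\pm ab$ \cite[Chapter I, \S5]{SE}. An odd Hopf invariant occurs
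only for $n=1,3,7$ \cite{A}.

\begin{theorem}[Adem, Gitler, James \cite{AGJ}]\label{agj}
Let $m>n$. Suppose that some map $\RP^n\times\RP^n\to\RP^m$ is axial, that is,
homotopic on each factor to the inclusion $\RP^n\subset\RP^m$. Then $\RP^n$
immerses in $\R^m$.
\end{theorem}

\noindent{\bf Proof of Theorem \ref{thm}(b).}
If $\RP^n$ immerses in $\R^{k-1}$, then $\tc(\RP^n)\le k$ by Propositions
\ref{imm} and \ref{upper}.

Conversely, let $k=\tc(\RP^n)$ and take a biskew map $f$ from
Proposition~\ref{lower}. Since $n\ne1,3,7$, fact (B) and Theorem~\ref{adams}
give $k-1>n$. The map $([u],[v])\mapsto[f(u,v)]$ into $\RP^{k-1}$ is covered
on each factor by an odd map, so it is nontrivial on the fundamental group of
each factor. As $k-1>n$, maps from $\RP^n$ to $\RP^{k-1}$ have the same
homotopy classification as maps to $\RP^\infty=K(\Z_2,1)$. Our map is
therefore axial, and $\RP^n$ immerses in $\R^{k-1}$ by Theorem~\ref{agj}.
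\proofend

\section{Proofs of Propositions \ref{lower}, \ref{upper} and \ref{imm}}

{\bf Proof of Proposition \ref{lower}.}
Let $U_1,\dots,U_k$ be an open cover of $\RP^n\times\RP^n$ with local rules
$s_i$, and let $\rho_1,\dots,\rho_k$ be a partition of unity with
${\rm supp}\,\rho_i\subset U_i$. For $(u,v)\in p^{-1}(U_i)$, lift the path
$s_i([u],[v])$ to the path in $S^n$ starting at $u$. It ends at
$\varepsilon_i(u,v)\,v$, where $\varepsilon_i(u,v)=\pm1$. The function
$\varepsilon_i$ is continuous by homotopy lifting. It is odd in each variable,
because replacing $u$ by $-u$ negates the lifted path, and replacing $v$ by
$-v$ leaves it unchanged. Put
$$f_i(u,v)=\varepsilon_i(u,v)\sqrt{\rho_i([u],[v])}$$
on $p^{-1}(U_i)$, and $f_i=0$ elsewhere. The functions $f_i$ are continuous
and odd in each variable, and $\sum f_i^2=1$. Thus $(f_1,\dots,f_k)$ is a
biskew map.
\proofend

\noindent{\bf Proof of Proposition \ref{upper}.}
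Let $f=(f_1,\dots,f_k)$ be normalized, and put
$$W_i=\{(u,v)\in S^n\times S^n: f_i(u,v)>0\},\qquad U_i=p(W_i).$$
The sets $U_i$ are open. They cover $\RP^n\times\RP^n$, since some $f_i(u,v)$
is nonzero and we may replace $v$ by $-v$. No $W_i$ contains a pair $(u,-u)$,
because $f(u,-u)=-e_1$ has no positive coordinate. Hence for $(u,v)\in W_i$
the segment from $u$ to $v$ misses the origin, and we set
$$s_i([u],[v])(t)=[(1-t)u+tv].$$
The only other point of $W_i$ over $([u],[v])$ is $(-u,-v)$, which gives the
same path. So $s_i$ is well defined. It is continuous because $p:W_i\to U_i$
is a surjective local homeomorphism.
\proofend

\noindent{\bf Proof of Proposition \ref{imm}.}
Compose the immersion with $x\mapsto[x]$ to obtain a smooth map
$h:\R^{n+1}-\{0\}\to\R^{k-1}$. The kernel of $dh_u$ is the line $[u]$, and
$h(-x)=h(x)$ gives $dh_{-u}=-dh_u$. For $u,v\in S^n$ put
$$F(u,v)=\bigl(\langle u,v\rangle,\ dh_u(v)\bigr)\in\R\times\R^{k-1}.$$
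This map is odd in each variable, and $F(u,u)=e_1$. It never vanishes: if
$dh_u(v)=0$, then $v=\pm u$ and $\langle u,v\rangle=\pm1$. Hence $F/|F|$ is a
normalized biskew map.
\proofend

\end{document}
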